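\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\spp}{{\mathfrak{sp}}}
\newcommand{\sll}{{\mathfrak{sl}}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\par\smallskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\large\bf Orthogonal and symplectic subalgebras\\
in the skew field of $U_q(\gl_n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We embed the Drinfeld--Jimbo algebras $U_q(\so_n)$ and $U_q(\spp_n)$ in an Ore
localization of $U_q(\gl_n)$. The formulas are explicit, they make sense in
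every finite dimensional module of type 1, and at $q=1$ they become the usual
inclusions. This solves the embedding problem for the chains
$\gl_n\supset\so_n$ and $\gl_n\supset\spp_n$ by rational expressions. Even for
$\gl_3\supset\so_3$, the earlier solution covered only the symmetric
representations.

\head{1. INTRODUCTION}

Let $q$ be an indeterminate, $\K=\C(q)$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$.
The letter $\kk$ stands for one of the Lie algebras $\spp_n$ ($n=2m\ge2$),
$\so_n$ ($n=2m+1\ge3$), $\so_n$ ($n=2m\ge4$). We put
$$N=2,\ \zeta=-1\ \text{ for even }n,\qquad
N=4,\ \zeta=\sqrt{-1}\ \text{ for odd }n.$$

\st{Definition 1.1.} The $\K$-algebra $U=U_q(\gl_n)$ has commuting generators
$L_1^{\pm1},\dots,L_n^{\pm1}$ and generators $E_k,F_k$, $1\le k<n$. With
$K_k=L_kL_{k+1}^{-1}$, the relations are
$$L_iE_kL_i^{-1}=q^{\delta_{ik}-\delta_{i,k+1}}E_k,\qquad
L_iF_kL_i^{-1}=q^{\delta_{i,k+1}-\delta_{ik}}F_k,$$
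$$[E_k,F_l]=\delta_{kl}\frac{K_k-K_k^{-1}}{q-q^{-1}},$$
and the quantum Serre relations. For integers
$\lambda_1\ge\dots\ge\lambda_n$, let $V(\lambda)$ be the simple module with a
highest vector on which $L_i=q^{\lambda_i}$.

\st{Definition 1.2.} The simple roots of $\kk$ are
$\gamma_i=\eps_i-\eps_{i+1}$ for $i<m$, and $\gamma_m=2\eps_m$, $\eps_m$,
$\eps_{m-1}+\eps_m$ in the three cases respectively. Put
$(\eps_i,\eps_j)=\frac N2\delta_{ij}$ and $q_i=q^{(\gamma_i,\gamma_i)/2}$. The
algebra $U_q(\kk)$ has commuting generators $\kappa_i^{\pm1}$ and generators
$e_i,f_i$, $1\le i\le m$. The relations are
$$\begin{array}{c}
\kappa_ie_j\kappa_i^{-1}=q^{(\gamma_i,\gamma_j)}e_j,\qquad
\kappa_if_j\kappa_i^{-1}=q^{-(\gamma_i,\gamma_j)}f_j,\\[2mm]
\displaystyle[e_i,f_j]=\delta_{ij}\frac{\kappa_i-\kappa_i^{-1}}{q_i-q_i^{-1}},
\end{array}\eqno(1.1)$$
and the quantum Serre relations.

\st{Definition 1.3.} Let $S\subset U$ be an Ore set whose elements are
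invertible on every $V(\lambda)$, so that the localization
$U_S\subset{\rm Fract}(U)$ acts on every $V(\lambda)$. A {\it rational
quantization} of the inclusion $\kk\subset\gl_n$ is an injective algebra
homomorphism $\varphi:U_q(\kk)\to U_S$ with two properties:\\
i) each $\varphi(\kappa_i)$ is a monomial in $L_1^{\pm1},\dots,L_n^{\pm1}$;\\
ii) the matrices of $\varphi(e_i),\varphi(f_i)$ in the Gelfand--Tsetlin basis
of each $V(\lambda)$ are regular at $q=1$, and their values there represent
fixed Chevalley generators of $\kk\subset\gl_n$.

\smallskip
The embedding problem asks for expressions of the generators of $U_q(\kk)$
through those of $U$. One cannot ask for a Hopf subalgebra: Hayashi [Ha]
excluded this for the symplectic groups and for $SO(n)$, $n\ge7$. The naive
deformation of the folding formulas also fails [BG, Appendix]. An embedding
over formal power series in $\log q$ exists by rigidity [D2], but that argument
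gives no formulas and does not apply to numerical $q$. The theory of quantum
symmetric pairs [GK], [N], [L] avoids the question by replacing $U_q(\kk)$ with
a different algebra.

The case most studied is $\gl_3\supset\so_3$, the chain of the Elliott model.
Van der Jeugt [V] solved it on the symmetric representations $V(\lambda_1,0,0)$,
by formulas containing square roots of Cartan elements. See [R], [S] for later
work and [BD] for a survey. To our knowledge, no rational solution valid in all
representations was known, even for $n=3$.

We prove that $\so_n\subset\gl_n$ and $\spp_n\subset\gl_n$ have rational
quantizations for all $n$ (Main Theorem, Section 4). We do not decide whether
some other embedding has no denominators at all.

\head{2. GELFAND--TSETLIN OPERATORS}

A {\it position} is a pair $\al=(k,i)$ with $1\le i\le k\le n$. The positions
with a given $k$ form the {\it row} $R_k$. An {\it array} is a family of
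integers $\Lambda=(\lambda_\al)$. It is a {\it pattern} if
$\lambda_{k+1,i}\ge\lambda_{ki}\ge\lambda_{k+1,i+1}$ for all $i\le k<n$. The
array $\Lambda\pm\al$ is obtained by adding $\pm1$ to $\lambda_\al$. Put
$$x_{ki}=\lambda_{ki}-i+\frac{k+1}2,\qquad w_\al=q^{2x_\al},\qquad
D_k=q^{\lambda_{k1}+\dots+\lambda_{kk}},\qquad D_0=1.$$
Then $D_k^2=w_{k1}\cdots w_{kk}$.

We use three known facts about $V=\bigoplus_\lambda V(\lambda)$.

\smallskip\noindent
(A) ([Ji]; [MTZ, Section 5].) The space $V$ has a basis $\xi_\Lambda$ indexed by
the patterns, and those with top row $\lambda$ span $V(\lambda)$. The element
$L_1\cdots L_k$ acts by $D_k$. Further, $E_k=\sum_{\al\in R_k}E_\al$ and
$F_k=\sum_{\al\in R_k}F_\al$, where for $\al=(k,i)$
$$E_\al\xi_\Lambda=-\frac{\prod_j[x_\al-x_{k+1,j}+\hf]}
{\prod_{j\ne i}[x_\al-x_{kj}]}\,\xi_{\Lambda+\al},\qquad
F_\al\xi_\Lambda=\frac{\prod_j[x_\al-x_{k-1,j}-\hf]}
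{\prod_{j\ne i}[x_\al-x_{kj}]}\,\xi_{\Lambda-\al}.$$
Here $\xi_\Lambda=0$ if $\Lambda$ is not a pattern. At $q=1$ these are the
classical Gelfand--Tsetlin formulas.

\smallskip\noindent
(B) The algebra $U$ is a Noetherian domain, and it acts faithfully on $V$
(for the latter see [Ja, 5.11]).

\smallskip\noindent
(C) (Harish-Chandra theorem; see [NUW] for explicit generators.) For every
symmetric Laurent polynomial $p$ there is a central element of
$U_q(\gl_k)\subset U$ acting on $\xi_\Lambda$ by $p(w_{k1},\dots,w_{kk})$.

\smallskip
We regard $U$ as an algebra of operators on $V$, and functions of $\Lambda$ as
diagonal operators. Let $\PP$ be the algebra of functions generated by all
$w_\al^{\pm1}$ and $D_k^{\pm1}$. The set of patterns contains arbitrarily large
boxes, so $\PP$ acts faithfully. It is the Laurent polynomial ring in the
$w_\al$ with the square roots $D_1,\dots,D_n$ adjoined.

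The group $W=S_1\times\dots\times S_n$ acts on $\PP$, permuting the $w_\al$
within each row and fixing the $D_k$. By (C), the algebra $\Gamma=\PP^W$ lies
in $U$. Let $\tau_\al$ be the automorphism
$(\tau_\al p)(\Lambda)=p(\Lambda+\al)$. For $\al\in R_k$ it multiplies $w_\al$
by $q^2$ and $D_k$ by $q$, and it fixes the other generators. We have
$\pi\tau_\al\pi^{-1}=\tau_{\pi\al}$ for $\pi\in W$, and
$$pE_\al=E_\al\tau_\al(p),\qquad F_\al p=\tau_\al(p)F_\al.\eqno(2.1)$$

\st{Definition 2.1.} A family $(p_\al)_{\al\in R_k}$ in ${\rm Fract}(\PP)$ is
{\it symmetric} if $\pi(p_\al)=p_{\pi\al}$ for all $\pi\in W$.

\st{Lemma 2.2.} Let $k<n$ and let $(p_\al)_{\al\in R_k}$ be a symmetric family
in $\PP$. Then the four operators $\sum E_\al p_\al$, $\sum p_\al E_\al$,
$\sum F_\al p_\al$, $\sum p_\al F_\al$ belong to $U$.

\st{Proof.} The element $p_\al$ is fixed by the stabilizer of $\al$. The
elementary symmetric functions of the other variables of the row are
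polynomials in $w_\al$ over $\Gamma$. Hence $p_\al=\sum_rw_\al^rt_r$ with
$t_r\in\Gamma$, and by symmetry the same $t_r$ serve for all $\al\in R_k$.
For $\sigma_r=\sum_{\al\in R_k}w_\al^r\in\Gamma$, formula (2.1) gives
$$[\sigma_r,E_k]=(q^{2r}-1)\sum E_\al w_\al^r,\qquad
[F_k,\sigma_r]=(q^{2r}-1)\sum w_\al^rF_\al.$$
So $\sum E_\al w_\al^r$ and $\sum w_\al^rF_\al$ lie in $U$ for all $r$, the case
$r=0$ being trivial. This settles the first and the last operator. The other
two reduce to these by (2.1), because the family $\tau_\al(p_\al)$ is again
symmetric. $\Box$

\st{Definition 2.3.} Let $\Sigma\subset\PP$ be the multiplicative set generated
by the units of $\PP$ and the elements
$$w_\al-\omega q^jw_\beta,\qquad j\in\Z,\quad\omega^N=1,\quad\omega\ne1.$$
From now on $S=\Sigma\cap\Gamma$.

\smallskip
The set $\Sigma$ is stable under $W$ and all $\tau_\al^{\pm1}$. Its elements
vanish on no array, since every $w_\al$ takes values in $q^\Z$. Each element of
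$\Sigma$ divides an element of $S$, namely the product of its $W$-conjugates.

\st{Proposition 2.4.} The set $S$ is an Ore set in $U$, its elements are
invertible on every $V(\lambda)$, and $U_S$ acts faithfully on $V$. If $k<n$ and
$(p_\al)_{\al\in R_k}$ is a symmetric family in $\PP_\Sigma$, then
$\sum E_\al p_\al$ and $\sum p_\al F_\al$ belong to $U_S$.

\st{Proof.} Consider the elements $u\in U$ such that for every $s\in S$ there
is $s'\in S$ with $s'u\in Us$. They form a subalgebra containing the
$L_i^{\pm1}$. Given $s$, take $s'=\prod_\al\tau_\al(s)\tau_\al^{-1}(s)\in S$,
the product being over all positions. The families $\tau_\al^{\pm1}(s')/s$ are
symmetric and lie in $\PP$. By (2.1) and Lemma 2.2,
$$s'E_k=\sum E_\al\tau_\al(s')\in Us,\qquad
s'F_k=\sum F_\al\tau_\al^{-1}(s')\in Us.$$
This proves the left Ore condition. The right one follows in the same way from
$E_ks'=\sum\tau_\al^{-1}(s')E_\al$ and $F_ks'=\sum\tau_\al(s')F_\al$.

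Elements of $S$ are diagonal with nonzero eigenvalues, so $U_S$ acts on each
$V(\lambda)$. The action on $V$ is faithful by (B). For the last claim, choose
$s\in S$ with all $sp_\al\in\PP$ and apply Lemma 2.2. $\Box$

\smallskip
Suppose that $\Lambda$ and $\Lambda+\al$ are patterns, where $\al=(k,i)$ and
$k<n$. By (A), the eigenvalue of $F_\al E_\al$ on $\xi_\Lambda$ and that of
$E_\al F_\al$ on $\xi_{\Lambda+\al}$ are both equal to
$$c_\al(\Lambda)=-\frac{\prod_j[u-x_{k-1,j}]\ \prod_j[u-x_{k+1,j}]}
{\prod_{j\ne i}[u-x_{kj}-\hf][u-x_{kj}+\hf]},\qquad u=x_\al+\hf.\eqno(2.2)$$
These numbers are governed by the rational function
$$\psi_k(z)=K_k\,\frac{\prod_j(z-w_{k-1,j})\ \prod_j(z-w_{k+1,j})}
{\prod_j(z-qw_{kj})(z-q^{-1}w_{kj})},\qquad
K_k=\frac{D_k^2}{D_{k-1}D_{k+1}}.$$
Note that $\psi_k(\infty)=K_k$ and $\psi_k(0)=K_k^{-1}$.

\st{Lemma 2.5.} Evaluate the coefficients of $\psi_k$ at a pattern $\Lambda$.
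Away from $0$ and $\infty$, the form $(q-q^{-1})^{-1}\psi_k(z)\,dz/z$ has only
the following poles, all of them simple:\\
1) $z=qw_\al$, where $\al\in R_k$ and $\Lambda+\al$ is a pattern, with residue
$-c_\al(\Lambda)$;\\
2) $z=q^{-1}w_\al$, where $\al\in R_k$ and $\Lambda-\al$ is a pattern, with
residue $c_\al(\Lambda-\al)$.

\st{Proof.} Let $\al=(k,i)$. If $\Lambda+\al$ is not a pattern, then
$\lambda_{ki}$ equals $\lambda_{k+1,i}$ or $\lambda_{k-1,i-1}$, so $qw_\al$
equals $w_{k+1,i}$ or $w_{k-1,i-1}$. Likewise, if $\Lambda-\al$ is not a
pattern, then $q^{-1}w_\al$ equals $w_{k+1,i+1}$ or $w_{k-1,i}$. In both cases
the point is a root of the numerator.

The denominator has a multiple root only when $q^{-1}w_{ki}=qw_{k,i+1}$, that
is, $\lambda_{ki}=\lambda_{k,i+1}$, and this root is double. Then
$\lambda_{k+1,i+1}=\lambda_{k-1,i}=\lambda_{ki}$. So neither
$\Lambda-(k,i)$ nor $\Lambda+(k,i+1)$ is a pattern, and the numerator has the
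same double root. Only the listed points remain.

At $z=q^{2u}$ with $u=x_\al\pm\hf$, write each nonvanishing linear factor as
$$q^{2u}-q^{2t}=(q-q^{-1})\,q^{u+t}\,[u-t].$$
The powers of $q$, together with the factor $1/z$, cancel $K_k$. The powers of
$q-q^{-1}$ cancel as well. What is left is the fraction in (2.2), divided by
$[\pm1]=\pm1$. $\Box$

\head{3. RESCALED GENERATORS}

In this section $1\le k,l<n$ and $\bar k=n-k$. Let $(C_{kl})$ be the Cartan
matrix of $\sll_n$, and put
$$g_{kl}(y)=\frac{q^{C_{kl}}y-1}{y-q^{C_{kl}}}.$$
Directly from the definitions,
$$g_{kl}(y)g_{kl}(y^{-1})=1,\qquad g_{kl}(-1)=1,\qquad
g_{k\bar l}=g_{l\bar k},\eqno(3.1)$$
$$(\tau_\al\psi_l)(z)=g_{kl}\Bigl(\frac z{qw_\al}\Bigr)\psi_l(z)
\quad\text{for }\al\in R_k.\eqno(3.2)$$
In (3.2) and below, $\tau_\al$ acts on the coefficients and fixes $z$.

Put $k'=\bar k$ for even $n$ and $k'=k$ for odd $n$. In both cases $k'$ has the
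parity of $k$. Let $\epsilon(j)$ be $1$ for odd $j$ and $0$ for even $j$. Define
$$\eta_k(z)=\psi_{k'}(-z)
\bigl(\psi_{\bar k}(\zeta z)\,\psi_{\bar k}(\zeta^{-1}z)\bigr)^{\epsilon(n)},
\qquad\Psi_k(z)=\psi_k(z)\eta_k(z).$$
Thus $\Psi_k(z)=\psi_k(z)\psi_{\bar k}(\zeta z)\cdots$ is a product of $N$
factors in which $k$ and $\bar k$ alternate. Therefore
$$\Psi_k(\zeta z)=\Psi_{\bar k}(z),\qquad
\Psi_k(\infty)=\Psi_k(0)^{-1}=(K_kK_{\bar k})^{N/2}.\eqno(3.3)$$

\st{Definition 3.1.} Let $Q_j(z)=D_j^{-1}\prod_i\frac{z+w_{ji}}2$ for
$0\le j\le n$. For $\al\in R_k$ put
$$a_\al=\frac{\bigl(Q_{k'-1}(qw_\al)\,Q_{k'+1}(qw_\al)\bigr)^{\epsilon(k)}}
{Q_{k'}(w_\al)}\ \psi_{\bar k}(\zeta qw_\al)^{\epsilon(n)},$$
$$h_\al=\eta_k(qw_\al),\qquad b_\al=h_\al/a_\al.$$
For $r\in\Z$ put
$$X_{k,r}=\sum_{\al\in R_k}E_\al\,a_\al\,(qw_\al)^r,\qquad
Y_{k,r}=\sum_{\al\in R_k}(qw_\al)^r\,b_\al\,F_\al.$$

The families $a_\al$ and $b_\al$ are symmetric, and their members are quotients
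of elements of $\Sigma$. So $X_{k,r},Y_{k,r}\in U_S$ by Proposition 2.4. On a
fixed pattern, $w_\al$, $a_\al$ and $b_\al$ are regular at $q=1$ and take the
value $1$ there. Hence
$$X_{k,r}|_{q=1}=E_k|_{q=1},\qquad Y_{k,r}|_{q=1}=F_k|_{q=1}
\quad\text{on each }V(\lambda).\eqno(3.4)$$

\st{Lemma 3.2.} Let $\al\in R_k$ and $\beta\in R_l$ be distinct. Then\\
1) the function $\tau_\al\eta_k$ takes the value $h_\al$ at $z=qw_\al$;\\
2) $\tau_\beta(a_\al)\,\tau_\al(b_\beta)=a_\al b_\beta$.

\st{Proof.} By (3.2), the value in 1) is $h_\al$ times
$g_{kk'}(-1)\bigl(g_{k\bar k}(\zeta)g_{k\bar k}(\zeta^{-1})\bigr)^{\epsilon(n)}$.
This factor is $1$ by (3.1).

For 2), write $\Delta_\al p=\tau_\al(p)/p$ and $y=w_\beta/w_\al$. We must show
that $\Delta_\al a_\beta/\Delta_\beta a_\al$ equals
$$\Delta_\al h_\beta=g_{kl'}(-y)
\bigl(g_{k\bar l}(\zeta y)\,g_{k\bar l}(\zeta^{-1}y)\bigr)^{\epsilon(n)}.$$
For odd $n$, the $\psi$-factors of $a_\beta$ and $a_\al$ contribute
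$$\frac{g_{k\bar l}(\zeta y)}{g_{l\bar k}(\zeta y^{-1})}
=g_{k\bar l}(\zeta y)\,g_{k\bar l}(\zeta^{-1}y).$$
It remains to check that the $Q$-factors contribute $g_{kl'}(-y)$. The
automorphism $\tau_\al$ fixes $Q_j(z)$ for $j\ne k$, and
$$\Delta_\al Q_k(z)=q^{-1}\,\frac{z+q^2w_\al}{z+w_\al}.$$
Note that $|k-l'|=|l-k'|$. If this number exceeds $1$, both sides are $1$. If it
is $0$, only the denominators of $a_\al$ and $a_\beta$ change, and they give
$$\frac{q(y+1)}{y+q^2}\cdot\frac{1+q^2y}{q(1+y)}
=\frac{q^2y+1}{y+q^2}=g_{kl'}(-y).$$
If it is $1$, only the numerators change, and exactly one of $k,l$ is odd. For
odd $l$ we get $\frac{y+q}{qy+1}$. For odd $k$ we get the inverse of
$\frac{y^{-1}+q}{qy^{-1}+1}$. Both expressions equal $g_{kl'}(-y)$. $\Box$

\smallskip
The last step needs $l'\equiv l\pmod2$. For odd $n$ the reflection
$l\mapsto\bar l$ changes parity, and this is why fourth roots of unity are used
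in that case.

\st{Proposition 3.3.} If $k\ne l$, then $[X_{k,r},Y_{l,s}]=0$. The commutator
$[X_{k,r},Y_{k,s}]$ depends only on $p=r+s$. It is the diagonal operator
$H_{k,p}$ whose eigenvalue on $\xi_\Lambda$ is
$$\frac1{q-q^{-1}}\sum_{z\in q^\Z}\Res\ z^p\,\Psi_k(z)\frac{dz}z,\eqno(3.5)$$
where the coefficients of $\Psi_k$ are evaluated at $\Lambda$.

\st{Proof.} The operator $[E_k,F_l]$ is diagonal, and different pairs
$\al\ne\beta$ shift a pattern by different nonzero vectors $\al-\beta$. So
$E_\al F_\beta=F_\beta E_\al$ for $\al\ne\beta$. By (2.1) and Lemma 3.2,
$$(b_\beta F_\beta)(E_\al a_\al)=b_\beta E_\al F_\beta a_\al
=E_\al\,\tau_\al(b_\beta)\,\tau_\beta(a_\al)\,F_\beta
=(E_\al a_\al)(b_\beta F_\beta).$$
The factors $(qw_\al)^r$ and $(qw_\beta)^s$ do not affect this, since they are
fixed by $\tau_\beta$ and $\tau_\al$ respectively. Hence only the terms with
$\al=\beta$ survive. This proves the first claim.

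For $k=l$ the surviving terms act on $\xi_\Lambda$ by
$$\sum_\al(q^{-1}w_\al)^p\,h_\al(\Lambda-\al)\,c_\al(\Lambda-\al)
-\sum_\al(qw_\al)^p\,h_\al(\Lambda)\,c_\al(\Lambda).$$
Here $w_\al=w_\al(\Lambda)$, and the sums are over those $\al\in R_k$ for which
$\Lambda-\al$, respectively $\Lambda+\al$, is a pattern. Evaluate the
coefficients of $\eta_k$ at $\Lambda$. Then $h_\al(\Lambda)=\eta_k(qw_\al)$ by
definition. Part 1) of Lemma 3.2, taken at $\Lambda-\al$, gives
$h_\al(\Lambda-\al)=\eta_k(q^{-1}w_\al)$. The function $\eta_k$ has no poles in
$q^\Z$, so Lemma 2.5 turns the sum into (3.5). $\Box$

\smallskip
Let $\Theta_{k,p}$ be defined like (3.5), but with the sum taken over all
$z\ne0,\infty$.

\st{Corollary 3.4.} With $\kappa_k=(K_kK_{\bar k})^{N/2}$ we have
$$\frac N2\,(H_{k,0}+H_{\bar k,0})=\Theta_{k,0}
=\frac{\kappa_k-\kappa_k^{-1}}{q-q^{-1}}.$$
For even $n$ and any $p$ we have $H_{k,p}+(-1)^pH_{\bar k,p}=\Theta_{k,p}$.

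\st{Proof.} The poles of $\Psi_k$ lie in the $N$ disjoint sets $\zeta^tq^\Z$,
$0\le t<N$. Substitute $\zeta^tz$ for $z$ and use (3.3). The set $\zeta^tq^\Z$
then contributes to $\Theta_{k,p}$ the term $\zeta^{tp}H_{k,p}$ for even $t$,
and $\zeta^{tp}H_{\bar k,p}$ for odd $t$. By the residue theorem,
$(q-q^{-1})\Theta_{k,0}=\Psi_k(\infty)-\Psi_k(0)$. $\Box$

\head{4. MAIN THEOREM}

The following known lemma (see [KMPY, Appendix B]) disposes of the Serre
relations.

\st{Lemma 4.1.} Let $e_i,f_i$ and commuting invertible $\kappa_i$ be operators
on a finite dimensional space $M$ that satisfy (1.1). Then they satisfy the
quantum Serre relations.

\st{Proof.} Fix $i\ne j$ and put
$d=-2(\gamma_i,\gamma_j)/(\gamma_i,\gamma_i)$. The adjoint action
$${\rm ad}(e_i)u=e_iu-\kappa_iu\kappa_i^{-1}e_i,\quad
{\rm ad}(f_i)u=[f_i,u]\kappa_i,\quad
{\rm ad}(\kappa_i)u=\kappa_iu\kappa_i^{-1}$$
makes ${\rm End}\,M$ a finite dimensional $U_{q_i}(\sll_2)$-module. By (1.1),
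$e_j$ is killed by ${\rm ad}(f_i)$ and has weight $q_i^{-d}$. Hence
${\rm ad}(e_i)^{d+1}e_j=0$, which is the Serre relation. For the $f_i$, apply
this to the operators $f_i,e_i,\kappa_i^{-1}$, which also satisfy (1.1). $\Box$

\st{Definition 4.2.} For $1\le k\le m$ consider the elements of $U_S$
$$e_k=\sum_{l\in\{k,\bar k\}}X_{l,0},\qquad
f_k=\nu_k\sum_{l\in\{k,\bar k\}}Y_{l,0},\qquad
\kappa_k=(K_kK_{\bar k})^{N/2}.\eqno(4.1)$$
The sums have a single term when $k=\bar k$. The constants $\nu_k$ are listed
below, next to the parameters $q_k$ of Definition 1.2:
$$\begin{array}{c|c|c}
 & k<m & k=m\\ \hline
n=2m,\ \ \spp_n & \nu_k=1,\ \ q_k=q & \nu_m=2/[2],\ \ q_m=q^2\\
n=2m+1,\ \ \so_n & \nu_k=2/[2],\ \ q_k=q^2 & \nu_m=2,\ \ q_m=q
\end{array}$$
For $n=2m\ge4$ put also $\hat e=X_{m-1,1}-X_{m+1,1}$,
$\hat f=Y_{m-1,-1}-Y_{m+1,-1}$, and
$$e'=\hat ee_m-q^{-2}e_m\hat e,\qquad f'=f_m\hat f-q^2\hat ff_m,\qquad
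\kappa'=\kappa_{m-1}\kappa_m.\eqno(4.2)$$

\st{Lemma 4.3.} The elements (4.1) satisfy the relations (1.1) of
$U_q(\spp_n)$ if $n$ is even, and those of $U_q(\so_n)$ if $n$ is odd.

\st{Proof.} Conjugation by $K_k$ multiplies $X_{l,r}$ by $q^{C_{kl}}$ and
$Y_{l,r}$ by $q^{-C_{kl}}$. For $k,l\le m$ one has
$$\tfrac N2(C_{kl}+C_{\bar kl})=\tfrac N2(C_{k\bar l}+C_{\bar k\bar l})
=(\gamma_k,\gamma_l).$$
This gives the first two relations. For $k\ne l$ the sets $\{k,\bar k\}$ and
$\{l,\bar l\}$ are disjoint, so $[e_k,f_l]=0$ by Proposition 3.3. By Corollary
3.4, the commutator $[e_k,f_k]$ is $\frac2N\nu_k\Theta_{k,0}$ if $k\ne\bar k$,
and $\frac12\nu_k\Theta_{k,0}$ if $k=\bar k$. In each of the four cases of the
table this equals $(\kappa_k-\kappa_k^{-1})/(q_k-q_k^{-1})$. $\Box$

\st{Lemma 4.4.} Let $n=2m\ge4$. Replace $e_m,f_m,\kappa_m$ in the list (4.1)
by $e',f',\kappa'$. The resulting elements satisfy the relations (1.1) of
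$U_q(\so_n)$.

\st{Proof.} The elements $\hat e,\hat f$ have the same weights for the
$\kappa_j$ as $e_{m-1},f_{m-1}$. So $e'$ and $\kappa'$ correspond to the root
$(\eps_{m-1}-\eps_m)+2\eps_m=\eps_{m-1}+\eps_m$, and $f'$ to its negative. This
gives the first two relations.

Write $A=\kappa_{m-1}$, $B=\kappa_m$ and $\Theta_p=\Theta_{m-1,p}$. By
Proposition 3.3 and Corollary 3.4,
$$[\hat e,\hat f]=\frac{A-A^{-1}}{q-q^{-1}},\qquad
[\hat e,f_{m-1}]=\Theta_1,\qquad[e_{m-1},\hat f]=\Theta_{-1},$$
and $[\hat e,f_j]=[e_j,\hat f]=0$ for $j\ne m-1$. Hence
$[e',f_j]=[e_j,f']=0$ for $j\le m-2$, and
$$[e',f_{m-1}]=\Theta_1e_m-q^{-2}e_m\Theta_1,\qquad
[e_{m-1},f']=f_m\Theta_{-1}-q^2\Theta_{-1}f_m.\eqno(4.3)$$

Up to constant factors, $\Theta_1$ is the coefficient of $z^{-1}$ in the
expansion of $\Psi_{m-1}$ at $\infty$, and $\Theta_{-1}$ is the coefficient of
$z$ in its expansion at $0$. For $\al\in R_m$, formula (3.2) gives
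$$(\tau_\al\Psi_{m-1})(z)=\frac{q^{-2}y^2-1}{y^2-q^{-2}}\,\Psi_{m-1}(z),\qquad
y=\frac z{qw_\al}.$$
The multiplier is $q^{-2}+O(z^{-2})$ at $\infty$ and $q^2+O(z^2)$ at $0$.
Therefore $\tau_\al\Theta_{\pm1}=q^{\mp2}\Theta_{\pm1}$. By (2.1), both
expressions in (4.3) vanish.

It remains to find $[e',f']$. From $B\hat e=q^{-2}\hat eB$ and
$Ae_m=q^{-2}e_mA$ we get
$$[e',f_m]=q^{-2}\hat eB,\qquad[e',\hat f]=-[2]\,e_mA^{-1}.$$
Now use $B\hat f=q^2\hat fB$ and $A^{-1}f_m=q^{-2}f_mA^{-1}$:
\begin{align*}
[e',f']&=[e',f_m]\hat f-q^2\hat f[e',f_m]+f_m[e',\hat f]-q^2[e',\hat f]f_m\\
&=[\hat e,\hat f]\,B+[2]\,[e_m,f_m]\,A^{-1}\\
&=\frac{(A-A^{-1})B+(B-B^{-1})A^{-1}}{q-q^{-1}}
=\frac{\kappa'-\kappa'^{-1}}{q-q^{-1}}.\qquad\Box
\end{align*}

\st{Main Theorem.} Let $S$ be the Ore set of Definition 2.3. Formulas (4.1),
with the last triple replaced by (4.2) when $\kk=\so_{2m}$, define an injective
algebra homomorphism
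$$\varphi:U_q(\kk)\longrightarrow U_q(\gl_n)_S\subset{\rm Fract}\,U_q(\gl_n).$$
It is a rational quantization of the inclusion $\kk\subset\gl_n$. Under
$\varphi$, every $V(\lambda)$ decomposes into simple $U_q(\kk)$-modules with the
classical branching multiplicities.

\st{Proof.} 1) {\it Relations.} The relations (1.1) hold by Lemmas 4.3 and 4.4.
By Lemma 4.1 the Serre relations hold on each $V(\lambda)$. They hold in $U_S$
because $V$ is faithful. So $\varphi$ is a homomorphism, and it clearly has
property i) of Definition 1.3.

2) {\it The classical limit.} Let $I_{ij}$ be the matrix units of $\gl_n$. By
(3.4), the matrices of all the generators are regular at $q=1$. There $e_k$
becomes $\sum_{l\in\{k,\bar k\}}I_{l,l+1}$, and $f_k$ becomes the transposed
matrix times $\nu_k|_{q=1}$. The element $e'$ becomes
$$[I_{m-1,m}-I_{m+1,m+2},\,I_{m,m+1}]=I_{m-1,m+1}+I_{m,m+2},$$
and $f'$ becomes its transpose. These are Chevalley generators of the Lie
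algebra of the bilinear form $\langle v_i,v_j\rangle=\delta_{i+j,n+1}\,t_i$ on
$\C^n$. Here $t_i=(-1)^i$ for $\spp_{2m}$ and $\so_{2m+1}$, and
$t_i=(-1)^{\min(i,n+1-i)}$ for $\so_{2m}$. This is property ii).

3) {\it Branching.} Suppose that the $i$-th simple coroot of $\kk$ has
eigenvalue $\mu_i$ on $\xi_\Lambda$ at $q=1$. By (4.1) and (4.2),
$\varphi(\kappa_i)\xi_\Lambda=q_i^{\mu_i}\xi_\Lambda$. Thus $V(\lambda)$ is a
$U_q(\kk)$-module of type 1 with the character of the classical restriction.
Finite dimensional modules are semisimple, and the simple modules $M(\mu)$ of
type 1 have the classical characters [Ja, Chapter 5]. So the multiplicities are
the classical ones.

4) {\it Injectivity.} Let $\varphi(u)=0$. Every irreducible representation of
the group $SO_n$ or $Sp_n$ occurs in the restriction of some irreducible
representation of $GL_n$. By step 3, $u$ kills $M(\mu)$ for all dominant $\mu$
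in the root lattice.

Fix $y$ in the subalgebra generated by the $f_i$. By the triangular
decomposition, there are linearly independent $y_j$ in this subalgebra such that
$$uy\,v_\mu=\sum_jp_j(\mu)\,y_jv_\mu$$
for the highest vector $v_\mu$ of any $M(\mu)$. The $p_j$ are Laurent
polynomials in the $q^{(\mu,\gamma_i)}$. If $\mu$ is far enough from the walls,
the vectors $y_jv_\mu$ are linearly independent. So each $p_j$ vanishes at all
such $\mu$ in the root lattice, and hence $p_j=0$. It follows that $u$ kills
every $M(\mu)$. Then $u=0$ by [Ja, 5.11]. $\Box$

\st{Corollary 4.5.} Let $q\in\C^*$ be not a root of unity. The same formulas
define an embedding of complex algebras $U_q(\kk)\to U_q(\gl_n)_S$, and every
$V(\lambda)$ branches with the classical multiplicities.

\st{Proof.} Apart from the passage to $q=1$, the computations use only that $q$
has infinite order. This also ensures that $q^\Z$ contains no root of unity
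other than $1$. The quoted facts about finite dimensional modules hold for all
such $q$ (see [KS, Chapter 7]). $\Box$

\smallskip
For real $q>0$, $q\ne1$, the module $V(\lambda)$ has an orthonormal basis
$|\Lambda\rangle$, proportional to $\xi_\Lambda$, in which
$E_\al|\Lambda\rangle=\sqrt{c_\al(\Lambda)}\,|\Lambda+\al\rangle$ and
$F_\al=E_\al^*$ (see [Ji], [KS]).

\st{Corollary 4.6.} Let $q>0$, $q\ne1$, and let $\kk$ be $\spp_{2m}$ or
$\so_{2m+1}$. The $U_q(\kk)$-module $V(\lambda)$ is isomorphic to the unitary
module with the same $\kappa_k$ and with
$$e_k|\Lambda\rangle=\sum_{\al\in R_k\cup R_{\bar k}}
\sqrt{\nu_k\,c_\al(\Lambda)\,h_\al(\Lambda)}\ |\Lambda+\al\rangle,\qquad
f_k=e_k^*.$$
Terms for which $\Lambda+\al$ is not a pattern are omitted.

\st{Proof.} For $z>0$ we have $\psi_{k'}(-z)>0$. For odd $n$ the other two
factors of $\eta_k(z)$ are nonzero and complex conjugate. So $h_\al>0$ on all
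arrays. Multiplying the identity 2) of Lemma 3.2 by the same identity with
$\al$ and $\beta$ exchanged, we get
$\tau_\beta(h_\al)\tau_\al(h_\beta)=h_\al h_\beta$. Hence 2) remains true if
both $a_\al$ and $b_\al$ are replaced by $\sqrt{h_\al}$.

The proof of Proposition 3.3 uses no property of $a_\al,b_\al$ except this
identity and $a_\al b_\al=h_\al$. So Lemmas 4.3 and 4.1 apply to the new
operators. Multiplying $e_k$ and dividing $f_k$ by $\sqrt{\nu_k}$ gives the
stated formulas. The two modules have the same character, so they are
isomorphic. $\Box$

\head{5. EXAMPLES}

\noindent{\bf Example 1. The chain $\gl_3\supset\so_3$.}\\
Let $q>0$, $q\ne1$. Put $\{t\}=q^t+q^{-t}$ and
$$\chi_k^{(p)}(u)=\frac{\prod_j\{p(u-x_{k-1,j})\}\ \prod_j\{p(u-x_{k+1,j})\}}
{\prod_j\{p(u-x_{kj}-\hf)\}\{p(u-x_{kj}+\hf)\}}.$$
For $\al\in R_k$ and $u=x_\al+\hf$ we have
$h_\al=\chi_k^{(1)}(u)\,\chi_{3-k}^{(2)}(u)$. By Corollary 4.6, the operators
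$$J_+|\Lambda\rangle=\sum_{\al=(1,1),(2,1),(2,2)}\sqrt{2c_\al h_\al}\
|\Lambda+\al\rangle,\qquad J_-=J_+^*,$$
$$J_0=\lambda_{11}+\lambda_{21}+\lambda_{22}-\lambda_1-\lambda_2-\lambda_3$$
satisfy $[J_0,J_\pm]=\pm J_\pm$ and $[J_+,J_-]=[2J_0]$ on every
$V(\lambda_1,\lambda_2,\lambda_3)$. For $\lambda_2=\lambda_3=0$ operators with
these relations were found in [V]; see also [R].

The first case that is neither symmetric nor dual to a symmetric one is
$\lambda=(2,1,0)$. Write a pattern as
$(\lambda_{21}\lambda_{22};\lambda_{11})$. The steps between the levels
$J_0=0,1,2$ have the following values of $2c_\al h_\al$:
$$\begin{array}{ll}
(21;1)\to(21;2):\ \{1\}\{5\}/\{3\},&
(20;2)\to(21;2):\ \{1\}^2/\{3\},\\[1mm]
(20;1)\to(21;1):\ \{1\}\{5\}/(\{2\}\{3\}),&
(20;1)\to(20;2):\ \{1\}^2\{2\}/\{3\},\\[1mm]
(11;1)\to(21;1):\ [3]\{3\}/\{2\}.&
\end{array}$$
The entries of the first line add up to $[4]$, as required on the highest
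vector. The first and the second line have the same product, so the
off-diagonal entry of $[J_+,J_-]$ on the level $J_0=1$ is zero.

\st{Example 2. The case $n=2$.}\\
Here the root of $\spp_2$ is long, so $U_q(\spp_2)=U_{q^2}(\sll_2)$. Let
$\Omega=(q-q^{-1})^2F_1E_1+qK_1+q^{-1}K_1^{-1}$ be the Casimir element.
Formulas (4.1) read
$$e_1=\frac q4\,E_1\,(\Omega+qK_1+q^{-1}K_1^{-1})\,L_1,\qquad
f_1=\frac4{q[2]^2}\,L_1^{-1}F_1,\qquad\kappa_1=K_1^2.$$
In this case the image lies in $U$ itself.

\st{Example 3. The chain $\gl_4\supset\sll_2\oplus\sll_2$.}\\
The inclusion $\so_4\subset\gl_4$ is the action of $\sll_2\oplus\sll_2$ on
$\C^2\otimes\C^2$, known in physics as Wigner's supermultiplet chain. The
triples $e_1,f_1,\kappa_1$ and $e',f',\kappa'$ generate two commuting copies of
$U_q(\sll_2)$ in $U_q(\gl_4)_S$, with
$$\kappa_1=L_1L_2^{-1}L_3L_4^{-1},\qquad\kappa'=L_1L_2L_3^{-1}L_4^{-1}.$$
The first triple and $e_2,f_2,\kappa_2$ generate $U_q(\spp_4)$ in the same
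localization.

\bigskip
{\bf Credits.} The symmetry (3.3) for $N=2$ is that of the currents in
Drinfeld's realization of twisted quantum affine algebras [D1]. The passage
from $\psi_k(z)$ to $\psi_k(z)\psi_{\bar k}(-z)$ is Hernandez's folding of
$q$-characters [He]; see also [NW]. Residues are used to compute commutators of
difference operators in [GKLO], and generators are rescaled by functions of the
Cartan currents in [GT]. Proposition 2.4 is a form of the Harish-Chandra
property of Gelfand--Tsetlin subalgebras [DFO].

\head{REFERENCES}

{\small\parindent=0pt\parskip=2pt

[BD] D. Bonatsos, C. Daskaloyannis, Quantum groups and their applications in
nuclear physics, Prog. Part. Nucl. Phys. 43 (1999); arXiv:nucl-th/9909003.

[BG] A. Berenstein, J. Greenstein, Quantum folding, Int. Math. Res. Not. (2011);
arXiv:1007.4357.

[D1] V. G. Drinfeld, A new realization of Yangians and quantized affine
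algebras, Soviet Math. Dokl. 36 (1988).

[D2] V. G. Drinfeld, On almost cocommutative Hopf algebras, Leningrad Math. J. 1
(1990).

[DFO] Yu. Drozd, V. Futorny, S. Ovsienko, Harish-Chandra subalgebras and
Gelfand--Zetlin modules, in: Finite-dimensional algebras and related topics,
Kluwer, 1994.

[GK] A. M. Gavrilik, A. U. Klimyk, $q$-deformed orthogonal and pseudo-orthogonal
algebras and their representations, Lett. Math. Phys. 21 (1991).

[GKLO] A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, On a class of
representations of quantum groups, Contemp. Math. 391 (2005).

[GT] S. Gautam, V. Toledano Laredo, Yangians and quantum loop algebras, Selecta
Math. 19 (2013).

[Ha] T. Hayashi, Non-existence of homomorphisms between quantum groups, Tokyo J.
Math. 15 (1992).

[He] D. Hernandez, Kirillov--Reshetikhin conjecture: the general case, Int.
Math. Res. Not. (2010); arXiv:0704.2838.

[Ja] J. C. Jantzen, Lectures on quantum groups, Amer. Math. Soc., 1996.

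[Ji] M. Jimbo, Quantum $R$ matrix related to the generalized Toda system: an
algebraic approach, Lecture Notes in Phys. 246 (1986).

[KMPY] M. Kashiwara, T. Miwa, J.-U. H. Petersen, C. M. Yung, Perfect crystals
and $q$-deformed Fock spaces, Selecta Math. 2 (1996).

[KS] A. Klimyk, K. Schm\"udgen, Quantum groups and their representations,
Springer, 1997.

[L] G. Letzter, Symmetric pairs for quantized enveloping algebras, J. Algebra
220 (1999).

[MTZ] A. I. Molev, V. N. Tolstoy, R. B. Zhang, On irreducibility of tensor
products of evaluation modules for the quantum affine algebra, J. Phys. A 37
(2004); arXiv:math/0309468.

[N] M. Noumi, Macdonald's symmetric polynomials as zonal spherical functions on
some quantum homogeneous spaces, Adv. Math. 123 (1996).

[NUW] M. Noumi, T. Umeda, M. Wakayama, A quantum analogue of the Capelli
identity and an elementary differential calculus on $GL_q(n)$, Duke Math. J. 76
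(1994).

[NW] A. Negu\c{t}, K. Wang, Folding shuffle algebras and twisted $q$-characters,
arXiv:2606.02471.

[R] P. P. Raychev, R. P. Roussev, P. A. Terziev, D. Bonatsos, N. Lo Iudice,
Simplified boson realization of the $so_q(3)$ subalgebra of $u_q(3)$ and matrix
elements of $so_q(3)$ quadrupole operators, arXiv:q-alg/9701023.

[S] A. Sciarrino, A $q$-analogue of the embedding chain
$U(6)\supset G\supset SO(3)$, arXiv:math/0112202.

[V] J. Van der Jeugt, On the principal subalgebra of quantum enveloping algebras
$gl_q(l+1)$, J. Phys. A 25 (1992), L213.

}
\end{document}
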